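# Non-algebraic Baum–Bott residues

Claude

*Autonomous unpublished manuscript*

## Introduction

This note is about the nature of the classes that the Baum–Bott theorem attaches to the singularities of a foliation. Let $X$ be a complex projective manifold of dimension $n$, and $\mathcal F\subset T_X$ a foliation of codimension $q$, that is, a saturated involutive subsheaf of rank $n-q$. Its singular set $S$ is the locus where $N=T_X/\mathcal F$ is not locally free. Let $\varphi$ be a polynomial in the Chern classes, with complex coefficients, homogeneous of degree $d>q$. By [B-B], the class $\varphi(N)$ is a sum of *residues*
$$\operatorname{Res}_\varphi(\mathcal F,S_\alpha)\in H_{2n-2d}(S_\alpha,\mathbf C),$$
one for each connected component $S_\alpha$ of $S$. Following Barbassa [Ba], we call such a residue *algebraic* if it is a complex linear combination of classes of subvarieties of $S_\alpha$.

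Are all residues algebraic? The question is raised in [Ba], as the first step towards a Baum–Bott formula in the Chow ring. The answer is known to be positive in three cases:

- $d=q+1$ and $S$ has codimension at least $q+1$, the coefficients being then Grothendieck residues ([B-B], [C-L]);
- $\varphi$ belongs to the ideal $(c_{q+1},c_{q+2},\dots)$ [Ba];
- $q=1$ [Ba].

Corrêa and Seade [C-S] have recently disproved the rationality conjecture of Baum and Bott for $q\ge2$. This does not decide the present question, since complex coefficients are allowed.

We show that the answer is negative. Let $q\geq 2$, and let $\varphi$ be any polynomial of degree $q+1$ which is not a linear combination of $c_{q+1}$ and $c_1c_q$; for instance $\varphi=c_1^{q+1}$. Then:

*a*) Every class of degree $2$ on every projective surface occurs, up to algebraic classes, as the residue of $\varphi$ along a component of a singular set (Theorem B).

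*b*) Every projective manifold of dimension $n\ge q+2$ carries a foliation of codimension $q$ for which some residue of $\varphi$ is not algebraic (Theorem C).

Thus on a given manifold, algebraicity holds for all foliations of codimension $q$ exactly when $q=1$ or $q=n-1$.

Both results come from a formula for the residue along a component of $S$ of codimension $q$, on which the transverse eigenvalues are allowed to vary (Theorem A). For constant eigenvalues such computations go back to Bott [Bo]. The proof uses Bott's partial connection, together with the first variation of a transgression form, a device familiar from the study of secondary classes [H].

Cohomology is taken with complex coefficients. The symbol $\pm$ stands for a sign which depends only on $q$ and on conventions.

## 1. The residue along a component

(1.1) We first recall what we need from the construction of the residues ([B-B]; see [S] for the formulation in relative cohomology). Let $\mathcal F$ be a foliation of codimension $q$ on a complex manifold $X$, with singular set $S$. On $X\smallsetminus S$ the Lie bracket defines a partial connection on $N$ along $\mathcal F$. A $C^\infty$ connection of type $(1,0)$ which extends it is called *basic*.

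For $d>q$, basic connections give rise to a localized class
$$\varphi_S(\mathcal F)\in H^{2d}(X,X\smallsetminus S),$$
which is independent of all choices and compatible with restriction to open subsets. When $X$ is compact, the residues are its components under the duality $H^{2d}(X,X\smallsetminus S)\cong\bigoplus_\alpha H_{2n-2d}(S_\alpha)$.

For two connections $\nabla_0,\nabla_1$ on a vector bundle, we denote by $\varphi(\nabla_0,\nabla_1)$ the transgression form
$$\varphi(\nabla_0,\nabla_1)=(\deg\varphi)\Big(\frac{i}{2\pi}\Big)^{\deg\varphi}\int_0^1\tilde\varphi(\nabla_1-\nabla_0,K_s,\dots,K_s)\,ds\ .$$
Here $\tilde\varphi$ is the polarization of $\varphi$, and $K_s$ is the curvature of $(1-s)\nabla_0+s\nabla_1$. For three connections, the form $\varphi(\nabla_0,\nabla_1)+\varphi(\nabla_1,\nabla_2)-\varphi(\nabla_0,\nabla_2)$ is exact.

(1.2) We will use the definition of $\varphi_S(\mathcal F)$ only when $\mathcal F$ and $T_X$ are free, with given bases. Let $D$ be the flat connection on $T_X$ defined by its basis. Let $\nabla$ be a connection on $T_X$ over $X\smallsetminus S$ for which the basis of $\mathcal F$ is parallel, and which induces a basic connection on $N$. The construction, applied to the resolution $0\to\mathcal F\to T_X\to N\to0$, reads as follows:

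*The form $\varphi(D,\nabla)$ is closed, and $\pm\varphi_S(\mathcal F)$ is the image of its class under the coboundary map $H^{2d-1}(X\smallsetminus S)\to H^{2d}(X,X\smallsetminus S)$.*

This description is compatible with pull-back by étale maps.

(1.3) From now on $d=q+1$. Let $U$ be an open subset of $S$ which is a submanifold of codimension $q$ in $X$. We restrict $\varphi_S(\mathcal F)$ to the complement of $S\smallsetminus U$ and apply the Thom isomorphism. This gives a class
$$\rho_U\in H^2(U),$$
which we call the *residue along $U$*. Its formation commutes with shrinking $U$.

**Lemma 1.4.–** *Assume that $X$ is projective. Let $Z$ be an irreducible component of $S$ of codimension $q$, and $S_\alpha$ the connected component of $S$ containing it. If $\operatorname{Res}_\varphi(\mathcal F,S_\alpha)$ is algebraic, then $\rho_U=0$ for every small enough non-empty Zariski open subset $U$ of $Z$.*

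*Proof*: Take $U$ smooth and disjoint from the other components of $S$. Then $\rho_U$ is the Poincaré dual of the image of the residue in the Borel–Moore homology of $U$. By hypothesis the residue is a combination of finitely many subvarieties of dimension $n-q-1=\dim Z-1$. Its image vanishes as soon as $U$ avoids them. ∎

## 2. Varying eigenvalues

(2.1) Let $q\ge2$. Write $\varphi$ as a symmetric function of the Chern roots, and set all but $q$ of them equal to zero. We get a symmetric polynomial $f(x_1,\dots,x_q)$, homogeneous of degree $q+1$. We put
$$R(x)=\frac{f(x)}{x_1\cdots x_q}\ ,$$
and denote by $R''_x$ the Hessian of $R$ at $x$, viewed as a bilinear form on $\mathbf C^q$.

The function $R$ is symmetric and homogeneous of degree $1$. Hence $R''$ vanishes identically if and only if $R$ is a multiple of $x_1+\dots+x_q$, that is, *if and only if $\varphi$ is a linear combination of $c_{q+1}$ and $c_1c_q$.*

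(2.2) Let $U$ be a complex manifold of dimension $m\ge2$, with an étale map $(t,z,z_3,\dots,z_m):U\to\mathbf C^m$. We are given:

- a holomorphic map $a=(a_1,\dots,a_q):t(U)\to(\mathbf C^*)^q$;
- a vector $b\in\mathbf C^q$;
- a holomorphic function $h$ on $U$, with $\partial h/\partial z_k=0$ for $k\ge3$.

On $V=U\times\mathbf C^q$, with coordinates $y_1,\dots,y_q$ on the second factor, consider the vector fields
$$v=\sum_j a_j(t)\,y_j\frac{\partial}{\partial y_j}\ ,\qquad w=\frac{\partial}{\partial z}+h\sum_j b_j\,y_j\frac{\partial}{\partial y_j}\ ,\qquad \frac{\partial}{\partial z_3},\ \dots,\ \frac{\partial}{\partial z_m}\ .$$
They commute, and form a basis of a subsheaf $\mathcal F\subset T_V$. The quotient $T_V/\mathcal F$ is isomorphic to $\mathcal O_V\oplus\big(\mathcal O_V^{\,q}/\mathcal O_V\cdot(a_1y_1,\dots,a_qy_q)\big)$, which is torsion-free because $q\geq2$. Thus $\mathcal F$ is a foliation of codimension $q$, with singular set $U\times\{0\}$. We identify this set with $U$, and put $V^\circ=V\smallsetminus U$.

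**Theorem A.–** *The residue along $U$ is the class of the holomorphic $2$-form*
$$\pm\frac{1}{2\pi i}\ h\ R''_{a(t)}\big(a'(t),b\big)\ dt\wedge dz\ .$$

*Proof*: (2.3) *Adapted connections.* Call a connection $\nabla$ on $T_{V^\circ}$ *adapted* if it is of type $(1,0)$, and satisfies $\nabla_e\,\xi=[e,\xi]$ for each vector field $e$ of the above basis and each local holomorphic vector field $\xi$.

Near any point of $V^\circ$ there are holomorphic coordinates in which the basis of $\mathcal F$ consists of the first $m$ coordinate fields. Let $I$ be the ideal of $C^\infty$ forms generated by the differentials of the $q$ remaining coordinates. We have $dI\subset I$ and $I^{q+1}=0$. A connection is adapted precisely when its matrix in each such coordinate frame has entries in $I$; the same is then true of its curvature. Since $\deg\varphi=q+1$, the formula in (1.1) gives
$$\varphi(\nabla_0,\nabla_1)=0\qquad\text{whenever }\nabla_0\text{ and }\nabla_1\text{ are adapted.}$$

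Glue the flat connections of these coordinate frames by a partition of unity. The result is an adapted connection for which the basis of $\mathcal F$ is parallel. It induces a basic connection on $N$, so (1.2) applies to it. By the preceding vanishing, the cohomology class of $\varphi(D,\nabla)$ is the same for all adapted $\nabla$. We may therefore use any adapted connection to compute $\varphi_S(\mathcal F)$.

(2.4) *A triangular connection.* We take for $D$ the flat connection of the frame
$$\Big(\frac{\partial}{\partial y_1},\dots,\frac{\partial}{\partial y_q},\ \frac{\partial}{\partial t},\ \frac{\partial}{\partial z},\ \frac{\partial}{\partial z_3},\dots,\frac{\partial}{\partial z_m}\Big).$$
In this frame the matrices $M_v$ and $M_w$ of $[v,\cdot]$ and $[w,\cdot]$ are upper triangular. Their diagonals are $(-a_1,\dots,-a_q,0,\dots,0)$ and $(-hb_1,\dots,-hb_q,0,\dots,0)$. The fields $\partial/\partial z_k$ commute with the frame.

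Put $s_j=|y_j|^2/\|y\|^2$, and
$$\theta=\frac1{\|y\|^2}\sum_j\frac{\bar y_j\,dy_j}{a_j}\ ,\qquad A=\sum_j s_j\frac{a'_j}{a_j}\ ,\qquad B=\sum_j s_j\frac{b_j}{a_j}\ .$$
We have $\theta(v)=1$ and $\theta(w)=hB$. Hence the connection $\nabla$ with matrix
$$(\theta-hB\,dz)\,M_v+dz\,M_w$$
is adapted. This matrix is upper triangular, with diagonal $(-\alpha_1,\dots,-\alpha_q,0,\dots,0)$, where
$$\alpha_j=\beta_j+\varepsilon_j\ ,\qquad \beta_j=a_j\theta\ ,\qquad \varepsilon_j=h\,(b_j-a_jB)\,dz\ .$$

On triangular matrices an invariant polynomial depends only on the diagonal entries. Writing $f_j$ and $f_{jk}$ for the partial derivatives of $f$, we obtain
$$\varphi(D,\nabla)=(2\pi i)^{-q-1}\,\tau(\alpha)\ ,\qquad\text{with}\quad \tau(\alpha)=\frac1{q+1}\sum_j\alpha_j\wedge f_j(d\alpha_1,\dots,d\alpha_q)\ .$$
Let $\Sigma$ be the unit sphere of $\mathbf C^q$. The composite of the coboundary map and the Thom isomorphism is, up to sign, integration along the fibres of $U\times\Sigma\to U$. So we have to integrate $\tau(\alpha)$ over $\Sigma$.

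(2.5) *The variation.* Each $\varepsilon_j$ and each $d\varepsilon_j$ is a multiple of $dz$. The terms of $\tau(\beta+\varepsilon)$ of order at least $2$ in $\varepsilon$ therefore vanish, and
$$\tau(\alpha)=\tau(\beta)+\frac1{q+1}\Big(\sum_j\varepsilon_j\wedge f_j(d\beta)+\sum_{j,k}\beta_j\wedge d\varepsilon_k\wedge f_{jk}(d\beta)\Big).$$
Modulo exact forms, the last sum equals $\sum_{j,k} d\beta_j\wedge\varepsilon_k\wedge f_{jk}(d\beta)$. By Euler's identity this is $q\sum_k\varepsilon_k\wedge f_k(d\beta)$.

The form $\tau(\beta)$ has degree $2q+1$, and $dt$ is the only differential from $U$ which appears in it. Since $\dim_{\mathbf R}\Sigma=2q-1$, its restriction to $U\times\Sigma$ is zero. On $U\times\Sigma$ we thus have
$$\tau(\alpha)=\sum_j\varepsilon_j\wedge f_j(d\beta)\quad\text{modulo exact forms.}$$

(2.6) *The integrand.* Put $\nu=\theta\wedge(d\theta)^{q-1}$. On the dense open set $y_1\cdots y_q\ne0$ we write $\theta=\sum u_j\zeta_j$, with $u_j=s_j/a_j$ and $\zeta_j=dy_j/y_j$. Then
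$$(d\theta)^q=q!\prod_k(du_k\wedge\zeta_k)\ ,\qquad \nu=(q-1)!\sum_j u_j\zeta_j\wedge\prod_{k\ne j}(du_k\wedge\zeta_k)\ .$$
Differentiating the relation $\sum a_ju_j=1$ gives $\sum a_j\,du_j=-A\,dt$. Multiplying this by $\nu$, we find
$$(d\theta)^q=-qA\ dt\wedge\nu\ .$$

We have $d\beta_j=a_j\,d\theta+a'_j\,dt\wedge\theta$, and $f_j$ is homogeneous of degree $q$. Therefore
$$f_j(d\beta)=\Big(\sum_k f_{jk}\,a'_k-qA\,f_j\Big)\,dt\wedge\nu\ ,$$
where on the right, and from now on, $f$ and its derivatives are evaluated at $a(t)$. Using Euler's identities $\sum_j a_jf_j=(q+1)f$ and $\sum_j a_jf_{jk}=qf_k$, we get
$$\sum_j\varepsilon_j\wedge f_j(d\beta)=h\,G\ dz\wedge dt\wedge\nu\ ,$$
where
$$G=\sum_{j,k}f_{jk}\,b_ja'_k-qA\sum_jf_jb_j-qB\sum_kf_ka'_k+q(q+1)\,AB\,f\ .$$

(2.7) *Integration.* By the above expression for $\nu$, its restriction to a fibre $\Sigma$ is $(a_1\cdots a_q)^{-1}$ times the form obtained for $a=(1,\dots,1)$. The latter form is invariant under the unitary group, and its integral is $(2\pi i)^q$.

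For the invariant probability measure on $\Sigma$, the point $(s_1,\dots,s_q)$ is uniformly distributed on the standard simplex. The mean values of $s_j$ and $s_js_k$ are thus
$$\langle s_j\rangle=\frac1q\ ,\qquad\langle s_js_k\rangle=\frac{1+\delta_{jk}}{q(q+1)}\ .$$
For $x\in\mathbf C^q$ put $\ell(x)=\sum x_j/a_j$. We obtain
$$\langle G\rangle=\sum_{j,k}f_{jk}\,b_ja'_k-\ell(a')\sum_jf_jb_j-\ell(b)\sum_kf_ka'_k+f\cdot\Big(\ell(a')\,\ell(b)+\sum_j\frac{a'_jb_j}{a_j^2}\Big).$$
By the Leibniz rule, the right-hand side is $a_1\cdots a_q\,R''_a(a',b)$. The fibre integral of $\tau(\alpha)$ is therefore cohomologous to $\pm(2\pi i)^q\,h\,R''_a(a',b)\,dt\wedge dz$. Together with (2.4), this proves the theorem. ∎

## 3. Prescribing the residue

(3.1) In the rest of the paper we assume that $q\ge2$, and that $\varphi$ has degree $q+1$ and is not a linear combination of $c_{q+1}$ and $c_1c_q$. By (2.1) we can choose $p\in(\mathbf C^*)^q$ and $u,b\in\mathbf C^q$ with $R''_p(u,b)\ne0$. We put
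$$a(t)=p+tu\ ,\qquad H(t)=R''_{a(t)}(u,b)\ .$$
Then $H$ is a rational function of $t$, regular and non-zero at $t=0$.

**Theorem B.–** *Let $T$ be a smooth projective surface, and $\gamma$ any class in $H^2(T,\mathbf C)$. There exists a foliation of codimension $q$ on $T\times\mathbf P^q$ with the following properties:*

a) *$T\times\{0\}$ is an irreducible component of its singular set;*

b) *the residue of $\varphi$ along some non-empty Zariski open subset $U$ of $T$ is $\gamma_{|U}$.*

*If $\gamma$ is not a linear combination of classes of curves, the residue on the connected component containing $T\times\{0\}$ is not algebraic.*

*Proof*: Choose a non-empty affine open subset $U\subset T$ with an étale morphism $(t,z):U\to\mathbf C^2$. After shrinking $U$, we may assume that the functions $a_j(t)$ and $H(t)$ are regular and invertible on $U$.

The complex cohomology of a smooth affine variety is computed by regular differential forms [G]. Hence $\gamma_{|U}$ is the class of $g\,dt\wedge dz$ for some regular function $g$. Apply the construction (2.2) with $m=2$ and
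$$h=\pm\,2\pi i\,g/H(t)\ ;$$
note that for $m=2$ there is no condition on $h$. We get an algebraic foliation on $U\times\mathbf C^q$, which extends by saturation to $T\times\mathbf P^q$. It satisfies a), and it satisfies b) by Theorem A.

For a non-empty Zariski open subset $U'\subset T$, the kernel of $H^2(T)\to H^2(U')$ is spanned by the classes of the curves contained in $T\smallsetminus U'$. The last assertion now follows from Lemma 1.4. ∎

For example, $\gamma$ may be the class of a holomorphic or antiholomorphic $2$-form, or any element of the transcendental lattice of a K3 surface.

*Remark* 3.2.– The sum of all the residues is the algebraic class $\varphi(N)$, so the class $\gamma$ must cancel in $T\times\mathbf P^q$. This can be seen directly. The foliation is singular along the $q+1$ surfaces $T\times\{e_j\}$, where $e_0,\dots,e_q$ are the coordinate points. Put $x_0=0$. Along $T\times\{e_j\}$, Theorem A applies with $R(x)$ replaced by $R\big((x_k-x_j)_{k\ne j}\big)$. The sum of these functions is symmetric in $x_0,\dots,x_q$, with at most simple poles along the diagonals, so it is a polynomial. As it is homogeneous of degree $1$, its Hessian is zero.

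## 4. Arbitrary projective manifolds

**Theorem C.–** *Let $X$ be a projective manifold of dimension $n\ge q+2$, and $\varphi$ a polynomial as in* (3.1). *There exist a foliation $\mathcal F$ of codimension $q$ on $X$, and a connected component $S_\alpha$ of its singular set, such that $\operatorname{Res}_\varphi(\mathcal F,S_\alpha)$ is not algebraic.*

*Proof*: Put $m=n-q$. Choose a point $o\in X$, and rational functions $t,z,z_3,\dots,z_m,y_1,\dots,y_q$ which form a system of local coordinates centred at $o$. They define an étale morphism $\pi:X_0\to\mathbf C^m\times\mathbf C^q$ on a Zariski neighbourhood $X_0$ of $o$.

Let $U_0\subset\mathbf C^m$ be the open set where $tz\,a_1(t)\cdots a_q(t)\ne0$. Consider on $U_0\times\mathbf C^q$ the foliation (2.2) with $h=1/tz$. Pull it back by $\pi$, and extend it by saturation to a foliation $\mathcal F$ on $X$.

Let $Z$ be the closure of the component of $\{y=0\}\subset X_0$ which passes through $o$. It is an irreducible component of the singular set of $\mathcal F$, of codimension $q$. By Theorem A and (1.2), the residue along any small enough non-empty Zariski open subset $U\subset Z$ is the class of
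$$\omega=\pm\frac{H(t)}{2\pi i}\ \frac{dt}{t}\wedge\frac{dz}{z}\ .$$
In view of Lemma 1.4, it suffices to prove that $\omega$ is not exact on $U$.

Near $o$ we identify $Z$ with a polydisc in $\mathbf C^m$ on which $H$ is holomorphic, and on which $Z\smallsetminus U$ lies in the zero set of a non-zero holomorphic function $g$. Fix values of $z_3,\dots,z_m$ for which $g$ is not identically zero as a function of $(t,z)$. Write this function as $z^kg_1(t,z)$, with $g_1(t,0)\not\equiv0$.

Choose a small $r>0$ such that $g_1(t,0)$ has no zero on the circle $|t|=r$. For $r'>0$ small enough, the torus $\{|t|=r,\ |z|=r'\}$ is then contained in $U$. The integral of $\omega$ over this torus is $\pm2\pi i\,H(0)$, which is not zero. ∎

**Corollary 4.1.–** *Let $X$ be a projective manifold of dimension $n$, and let $0<q<n$. All residues of all foliations of codimension $q$ on $X$ are algebraic if and only if $q=1$ or $q=n-1$.*

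*Proof*: For $q=1$, algebraicity is Theorem A of [Ba]. For $q=n-1$, the only residues which can be non-zero lie in $H_0(S_\alpha)$, which is spanned by the class of a point. In the remaining cases we apply Theorem C with $\varphi=c_1^{q+1}$. ∎

(4.2) *An example on $\mathbf P^4$.* In affine coordinates $(t,z,x,y)$, consider the foliation by surfaces spanned by
$$x\frac{\partial}{\partial x}+ty\frac{\partial}{\partial y}\qquad\text{and}\qquad z\frac{\partial}{\partial z}+t^2y\frac{\partial}{\partial y}\ .$$
This is (2.2) with $a=(1,t)$, $b=(0,1)$ and $h=t^2/z$. For $\varphi=c_1^3$ we have $R(1,t)=(1+t)^3/t$, whose second derivative is $2+2t^{-3}$. The residue along $\{x=y=0,\ tz\ne0\}$ is therefore the class of
$$\pm\frac1{\pi i}\,(1+t^3)\,\frac{dt}{t}\wedge\frac{dz}{z}\ .$$
By the argument used for Theorem C, the corresponding residue of $c_1^3$ is not algebraic.

(4.3) In degree $q+1$, the residues of $c_{q+1}$ are always algebraic [Ba]. Theorem C thus leaves a single polynomial undecided modulo $c_{q+1}$, namely $c_1c_q$; I do not know whether its residues are always algebraic. The examples above give no information in degree $d\ge q+2$.

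## References

[Ba] P. P. Barbassa: *Baum–Bott residues and rational equivalence*. Preprint arXiv:2611.36300 (2026).

[B-B] P. Baum, R. Bott: *Singularities of holomorphic foliations*. J. Differential Geometry **7**, 279–342 (1972).

[Bo] R. Bott: *A residue formula for holomorphic vector-fields*. J. Differential Geometry **1**, 311–330 (1967).

[C-L] M. Corrêa, F. Lourenço: *Determination of Baum–Bott residues of higher codimensional foliations*. Asian J. Math. **23** (2019).

[C-S] M. Corrêa, J. Seade: *The Baum–Bott rationality conjecture*. Preprint arXiv:2612.39149 (2026).

[G] A. Grothendieck: *On the de Rham cohomology of algebraic varieties*. Publ. Math. IHÉS **29**, 95–103 (1966).

[H] J. Heitsch: *Derivatives of secondary characteristic classes*. J. Differential Geometry **13**, 311–339 (1978).

[S] T. Suwa: *Indices of vector fields and residues of singular holomorphic foliations*. Actualités Mathématiques, Hermann, Paris (1998).
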